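\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\Pr{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\cir{C^q_{i,r}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A Sharp Threshold for Network Common Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a local global game, each agent sees the signals within network distance $r$, and gains from a risky action only if the state is high and his neighbors take that action too. We attach to every network a number $\phi\in[0,1]$, its fragility: the share of an observation neighborhood that a walk can lose from view a few signals at a time. On networks with similar neighborhood sizes, network common learning holds when the signal precision $p$ satisfies $p(1-\phi)>1/2$, and fails when $p(1-\phi)<1/2$. This closes, up to one critical value of $p$, the gap between the conditions of Rospuskova, Tamuz and Zhang. We also answer their question on quasi-isometries: network common learning fails for every $p$ on a network whose distances are within $2$ of those of the square grid.
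\end{abstract}

\section{Introduction}

Agents who are almost sure that a joint venture is profitable may still stay out of it, because they are unsure about each other's beliefs \citep{rubinstein1989,carlsson1993}. \citet*{rtz2026}, henceforth RTZ, study this problem on a social network. Each agent observes the private signals within distance $r$ of him and needs to coordinate with his neighbors. Efficient coordination for large $r$, at every level of risk, is captured by a property that they call \emph{network common learning}.

RTZ prove that it holds under three geometric conditions. Neighborhoods must have similar sizes. The number of \emph{test regions}, or intersections of neighborhoods, that an agent observes must be subexponential in $r$. And the part of a large test region that an agent sees and his neighbor does not must be empty or contain at least a constant times $r$ signals. They also prove that it fails on networks with bottlenecks, such as the line. They ask for a characterization, and whether the property is invariant under quasi-isometries.

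We keep only the first of their three conditions, in a weaker form, and find the exact threshold. Follow a walk that starts at some agent, and keep track of the signals that have been visible from every position so far. At each step some of them may be lost from view. The \emph{fragility} $\phi$ of the network is the largest asymptotic share of the initial neighborhood that can be lost in steps of bounded size. We show that the critical signal precision is
\[
p_c=\frac{1}{2(1-\phi)}.
\]
Network common learning holds for $p>p_c$ and fails for $p<p_c$. In particular, it holds for every $p$ if and only if $\phi=0$, and for some $p$ if and only if $\phi<1/2$.

The formula has a simple explanation. A chain of reasoning about neighbors, neighbors of neighbors and so on ends with some agent's observation, and builds that observation in batches. When a batch is small, one cannot dismiss the possibility that all of its signals are low. When a batch is large, one can be confident that about a share $p$ of its signals are high. The worst observation that cannot be dismissed thus has a share $p(1-\phi)$ of high signals, and this has to be a majority. The difficulty is in proving that nothing worse can happen. The chain of reasoning can be arbitrarily long, and can choose where to go in light of the signals it has met.

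The positive result contains the main theorem of RTZ, and applies to networks that violate their conditions, including regular trees and the nearest-neighbor grid $\Z^3$. The negative result contains their bottleneck criterion, and needs no assumption on the network.

Two constructions complete the picture. The first gives networks whose distances differ from those of $\Z^2$ by at most $2$, and whose fragilities are dense in $[0,1]$. So network common learning is not a quasi-isometry invariant, and it can depend on $p$. The second shows that the assumption on neighborhood sizes cannot be dropped, even if degrees are bounded. We do not decide what happens at $p=p_c$.

\subsection{Related literature}

The model, the notion of a test region and the method of self-sustaining events are taken from RTZ, which is the closest work. Their definitions adapt to networks the common $p$-belief of \citet{monderer1989} and the common learning of \citet*{cripps2008}. Our negative result extends their contagion argument, which belongs to the tradition of \citet{rubinstein1989} and \citet*{morris1995}. \citet*{hutchcroft2026} and \citet{peretz2026} relate network geometry to coordination in a different model, which has no underlying state.

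The critical path theorem of \citet{kajii1997}, generalized by \citet{oyama2020}, shows that a likely event is likely to be common $\sigma$-belief among $M$ agents if $\sigma<1/M$. We need a confidence level that does not vanish as $M$ grows. Lemma~\ref{lem:stable} provides one when agents observe subsets of a family of independent signals. Its proof uses the polynomial method in the way that \citet*{balister2018} use it for line percolation, which corresponds to the case in which the sets of unobserved signals are disjoint. To handle overlapping sets we use the argument behind the BCH bound on cosets of a cyclic group, a device familiar from locally recoverable codes \citep*{tamo2016}. We also use the convex distance inequality of \citet{talagrand1995}, and an encoding argument in the spirit of \citet{kleitman1982}.

\section{Model}

We use the model of RTZ. The network $G=(N,E)$ is an infinite, connected, undirected graph in which each agent $i$ has a finite set $N_i$ of neighbors. We write $\dist$ for graph distance and $B_r(i)$ for the ball of radius $r$ around $i$. Note that $|B_r(i)|\ge r+1$.

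The state $\theta\in\{H,L\}$ is uniformly distributed. Given the state, the signals $s_i\in\{0,1\}$ are independent, with $\Pr(s_i=1\mid H)=\Pr(s_i=0\mid L)=p\in(1/2,1)$. Agent $i$ observes $I_i^r=(s_k)_{k\in B_r(i)}$. For a configuration $x$ of signals and a set $F$ of agents, let $x(F)=\sum_{k\in F}x_k$. After observing $x$, the odds that agent $i$ assigns to $H$ are
\begin{equation}\label{eq:odds}
\left(\frac{p}{1-p}\right)^{2x(B_r(i))-|B_r(i)|}.
\end{equation}

Each agent then takes a safe action, which pays $0$, or a risky one. We normalize the payoff of the risky action to be $1-q$ if the state is $H$ and all his neighbors take it, and $-q$ otherwise, where $q\in(0,1)$.

\subsection{Network $q$-belief and Network Common Learning}

We identify a set $Y_i\subseteq\{0,1\}^{B_r(i)}$ with the event $\{I_i^r\in Y_i\}$. A family $(Y_i)_{i\in N}$ is \emph{self-sustaining} if
\[
\Pr\Big(H\cap\bigcap_{j\in N_i}Y_j\;\Big|\;I_i^r=x\Big)\ge q
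\qquad\text{for all $i\in N$ and $x\in Y_i$.}
\]
RTZ define the event $\cir$ that $i$ has \emph{network $q$-belief} by iterating belief operators along edges. They show that $(\cir)_{i\in N}$ is self-sustaining and contains every self-sustaining family (their Lemmas 1 and A.1), and we may take this as the definition. They also show that taking the risky action exactly on $\cir$ is an equilibrium, and that no equilibrium prescribes the risky action elsewhere (their Proposition 1).

\begin{definition}
\emph{Network common learning} holds if $\lim_{r\to\infty}\Pr(\cir\mid H)=1$ for every agent $i$ and every $q\in(0,1)$.
\end{definition}

\section{Efficient Coordination on Networks with Low Fragility}

Fix $r$. A \emph{walk} from $j$ is a sequence $w=(w_0,\dots,w_T)$ with $w_0=j$ in which consecutive agents are neighbors. Agents may repeat. Let
\[
Q_t=B_r(w_0)\cap\dots\cap B_r(w_t),\qquad F_t=Q_{t-1}\setminus Q_t .
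\]
We call $F_t$ the \emph{loss} at step $t$. In the language of RTZ, it is an information boundary of the test region $Q_{t-1}$. Returning to an agent causes no loss. Hence any list of agents that starts at $j$, and in which each later agent is a neighbor of an earlier one, can be turned into a walk with the same nonempty losses by backtracking.

Given $m\ge1$, call a loss \emph{small} if it has at most $m$ elements and \emph{large} otherwise. Let $Z_m(w)$ be the union of the small losses of $w$.

\begin{definition}
Let $\phi_{r,m}(j)=\max_w|Z_m(w)|/|B_r(j)|$, where $w$ ranges over the walks from $j$. The \emph{fragility} of $G$ is
\[
\phi=\lim_{m\to\infty}\;\limsup_{r\to\infty}\;\sup_{j\in N}\;\phi_{r,m}(j).
\]
\end{definition}

The limit exists because $\phi_{r,m}(j)$ is nondecreasing in $m$. There is a simple test for zero fragility. Let the \emph{depth} $h_r(j)$ be the largest number of nonempty losses in a walk from $j$. A walk has at most $|B_r(j)|/m$ large losses, so
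\[
\frac{\phi_{r,m}(j)}{m}\le\frac{h_r(j)}{|B_r(j)|}\le\phi_{r,m}(j)+\frac1m .
\]
Therefore
\begin{equation}\label{eq:depth}
\phi=0\quad\Longleftrightarrow\quad\lim_{r\to\infty}\sup_{j\in N}\frac{h_r(j)}{|B_r(j)|}=0 .
\end{equation}

RTZ say that $G$ has \emph{similar neighborhood sizes} if $|B_r(i)|/|B_r(j)|$ is bounded over all $r,i,j$. A local version of this suffices for us.

\begin{definition}
The network is \emph{balanced} if there are constants $d$ and $K\ge 1$ such that all degrees are at most $d$, and $|B_r(i)|\le K|B_r(j)|$ whenever $B_r(i)$ and $B_r(j)$ intersect.
\end{definition}

Networks with similar neighborhood sizes are balanced, as the case $r=1$ bounds their degrees. These include all vertex-transitive networks and all bounded-degree networks that are quasi-isometric to a grid. The following is our main result.

\begin{theorem}\label{thm:main}
If $G$ is balanced and $p(1-\phi)>1/2$, then network common learning holds. Moreover, the convergence of $\Pr(\cir\mid H)$ is uniform in $i$.
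\end{theorem}

To compare this with RTZ, recall that $G$ has \emph{large information boundaries} if for each $\eps>0$ there is a $\delta>0$ with the following property. Whenever $Q\subseteq B_r(i)$ is an intersection of $r$-balls with $|Q|\ge\eps|B_r(i)|$, and $j\in N_i$, the set $Q\setminus B_r(j)$ is empty or has size at least $\delta r$.

\begin{corollary}\label{cor:examples}
The following networks have $\phi=0$, and network common learning holds on them for every $p$:
\begin{enumerate}
\item balanced networks with large information boundaries;
\item the nearest-neighbor grids $\Z^k$ with $k\ge2$;
\item regular trees of degree at least $3$;
\item strong products of any two balanced networks.
\end{enumerate}
\end{corollary}

The first item is Theorem 1 of RTZ without their bound on the number of test regions. That bound fails on regular trees, where every singleton is a test region. The second item also goes beyond their theorem, because $\Z^3$ does not have large information boundaries.\footnote{This qualifies a remark of RTZ on higher-dimensional grids. Let $r=12s$, and intersect the $r$-balls around the four points of $\{\pm3s\}^3$ whose coordinates have negative product. The result is the tetrahedron spanned by these points. It has order $r^3$ elements and lies in $B_r((s,s,s))$, but its only element outside $B_r((s+1,s,s))$ is $(-3s,-3s,-3s)$.}

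We now describe the proof of Theorem~\ref{thm:main}, which is given in the appendix. RTZ take a union bound over all test regions each time beliefs pass along an edge. This requires losses to be larger than the logarithm of the number of regions. Our large losses are only larger than a constant, so we proceed differently, in three steps.

First, call a configuration on a ball of size $n$ \emph{good} if, for every relevant walk, it has about $p(1-\phi)n$ or more high signals outside the small losses. There may be too many walks for a union bound. We show that the worst one can be replaced by a procedure that has a short description and never looks at a signal before losing it. It follows that configurations are good with probability $1-e^{-\Omega(n)}$.

Second, consider the agents who see a given signal $u$. There are $O(n)$ of them. We find a set $W_u$ of configurations, good for all these agents, with a weak stability property. If we start in $W_u$ and redraw the signals that are new to one of these agents, we stay in $W_u$ with probability at least $\sigma$. Here $\sigma$ is small but does not depend on $r$.

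Third, we raise the confidence from $\sigma$ to $q$. Alongside the true signals we carry, for each $u$, a random fictitious configuration that always stays in $W_u$. By Talagrand's inequality, with high probability it can be updated so as to stay close to each new batch of true signals. The resulting error is of order $\sqrt{|F|}$ on a loss $F$, which is negligible when $F$ is large. The self-sustaining events consist of the observations that can be reached in this way.

\section{Coordination Failure on Networks with High Fragility}

The converse of Theorem~\ref{thm:main} holds on every network, balanced or not.

\begin{theorem}\label{thm:failure}
Suppose that $p(1-\phi)<1/2$. Then there is a $q<1$ such that, for infinitely many $r$, all the events $\cir$ are empty, and the only equilibrium is for everyone to take the safe action. In particular, network common learning fails.
\end{theorem}

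The idea is to traverse backwards a walk with many small losses, so that each loss becomes a batch of new signals. Network $q$-belief at one agent forces network $q$-belief at the next, for some observation in which this batch is all low if it is small, and no better than average if it is large. At the end we reach an agent who has network $q$-belief although most of his signals are low, which is impossible.

A bottleneck in the sense of RTZ, read backwards, is a walk whose losses are all small and exhaust the ball. Their criterion for the failure of network common learning is therefore contained in the case $\phi=1$. Combining the two theorems with \eqref{eq:depth} gives the following characterization.

\begin{corollary}\label{cor:char}
Let $G$ be balanced.
\begin{enumerate}
\item Network common learning holds for every $p\in(1/2,1)$ if and only if $\sup_j h_r(j)/|B_r(j)|\to0$ as $r\to\infty$.
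\item It holds for some $p\in(1/2,1)$ if and only if $\phi<1/2$.
\end{enumerate}
\end{corollary}

\section{Local Changes and Unbalanced Networks}

The grid $\Z^2$ has zero fragility. The next result shows that this is not a consequence of its large-scale geometry.

\begin{theorem}\label{thm:qi}
For all integers $a,b\ge1$ there are a network with similar neighborhood sizes and a surjection $\pi\colon N\to\Z^2$ such that
\[
0\le\dist(i,j)-\|\pi(i)-\pi(j)\|_1\le2\quad\text{for all }i,j,
\qquad\text{and}\qquad
\frac{a}{a+b+1}\le\phi\le\frac{a+1}{a+b+1}.
\]
\end{theorem}

With $a=2$ and $b=1$ we get a network that is quasi-isometric to $\Z^2$ and on which network common learning fails for every $p$. Other choices give a set of critical precisions that is dense in $(1/2,1)$.

The network resembles a city with express streets, express avenues and a grid of local roads. We close a sparse set of interchanges between streets and avenues. An agent on a street is then one step farther than usual from a few of the avenues, and different streets are farther from different avenues. A walk can use this to lose the avenues from view a few signals at a time.

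Finally, some assumption such as balance is needed in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:unbalanced}
There is a bounded-degree network with $\phi=0$ on which network common learning fails for every $p$.
\end{theorem}

Here signals come in large groups, but there are so many groups that one of them is likely to be all low. For every set of groups there is an agent who sees exactly that set. A chain of reasoning can therefore keep the groups that are all low and redraw the others, until most signals are low. This uses far more agents than there are signals in the ball, which balance rules out.

\section{Conclusion}

On a balanced network, a single geometric quantity determines the signal precisions at which network common learning holds, with the possible exception of one. The exception arises only when $0<\phi<1/2$, and we leave it open. We also leave open a characterization for unbalanced networks, where by Theorem~\ref{thm:unbalanced} fragility is not enough. Lastly, the networks of Theorem~\ref{thm:qi} are not vertex-transitive, and it would be interesting to know which Cayley graphs have zero fragility.

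\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{\thesection.\arabic{lemma}}
\renewcommand{\theclaim}{\thesection.\arabic{claim}}

\section{Proofs}

For a finite set $D$, let $\mu_D$ be the law of independent Bernoulli$(p)$ variables indexed by $D$. This is the law of the signals in $D$ in the high state.

\subsection{Proof of Theorem~\ref{thm:main}}

We use three lemmas, one for each step of the outline.

\begin{lemma}\label{lem:good}
For all $\lambda\ge1$ and $\gamma>0$ there is an $m_0$ such that the following holds for all $m\ge m_0$ and all $r,j$. Let $n=|B_r(j)|$, and let $A\ni j$ be a set of at most $\lambda n$ agents. If $x\sim\mu_{B_r(j)}$, then with probability at least $1-e^{-\gamma^2n}$ every walk $w$ from $j$ inside $A$ satisfies
\[
x(Z_m(w))\le(p\,\phi_{r,m}(j)+\gamma)\,n .
\]
\end{lemma}

\begin{proof}
Fix $x$ and a walk $w=(w_0,\dots,w_T)$ inside $A$. Its large losses occur on first visits to distinct agents. Let $R$ be the set of these agents, so that $|R|\le n/m$. For $v\in R$, let $F_v$ be the corresponding loss and let $f_v=|F_v|$.

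\emph{A greedy procedure.} We grow a set $V$, starting from $\{j\}$, and write $Q=\bigcap_{v\in V}B_r(v)$. An agent $v\in A\setminus V$ with a neighbor in $V$ is \emph{eligible} if either
\begin{itemize}
\item[(a)] $|Q\setminus B_r(v)|\le m$, or
\item[(b)] $v\in R$, \ $|Q\setminus B_r(v)|\le f_v$ and $x(Q\setminus B_r(v))\le x(F_v)$.
\end{itemize}
As long as some agent is eligible, add to $V$ the first one in a fixed ordering of $A$. Let $Z'$ be the union of the small losses of this procedure.

The final $V$ contains the whole walk. Otherwise, let $w_t$ be the first agent of the walk outside it. Then $Q\subseteq Q_{t-1}$, so $Q\setminus B_r(w_t)\subseteq F_t$, and $w_t$ is eligible by (a) if $F_t$ is small and by (b) if it is large. Thus the procedure loses all of $B_r(j)\setminus Q_T$. Each of its large losses comes from a different $v\in R$ and has at most $x(F_v)$ high signals. Hence
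\begin{equation}\label{eq:dominate}
x(Z')\ge x(B_r(j)\setminus Q_T)-\sum_{v\in R}x(F_v)=x(Z_m(w)).
\end{equation}

\emph{Encoding the procedure.} For $v\in R$, let $D_v$ be the value of $Q\setminus B_r(v)$ at the first stage at which this set has size at most $f_v$. Put $g_v=\max\{0,x(D_v)-x(F_v)\}\le f_v$. From that stage on we have $Q\setminus B_r(v)=D_v\cap Q$. So (b) is equivalent to
\begin{itemize}
\item[(b$'$)] $v\in R$, \ $|Q\setminus B_r(v)|\le f_v$ and $x(D_v\setminus Q)\ge g_v$.
\end{itemize}
Given the \emph{code} $(R,f,g)$, the procedure can therefore be run by looking only at signals that have already been lost.

The vectors $f$ and $g$ have nonnegative integer entries, and each sums to at most $n$. For a given $R$ there are at most $\binom{n+|R|}{|R|}\le(2em)^{n/m}$ such vectors. So the number of codes is at most $(e\lambda m)^{n/m}(2em)^{2n/m}$, which is at most $e^{\gamma^2n}$ once $m$ is large in terms of $\lambda$ and $\gamma$.

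\emph{The union bound.} Now fix any code, and run the procedure with rules (a) and (b$'$) on $x\sim\mu_{B_r(j)}$. Reveal the signals one at a time as they are lost. Which signal is revealed next, and whether it belongs to $Z'$, are determined by the signals revealed before it. Thus $x(Z')-p|Z'|$ is the final value of a martingale with at most $n$ increments, each confined to an interval of length one. By the Azuma--Hoeffding inequality it exceeds $\gamma n$ with probability at most $e^{-2\gamma^2n}$. Every run of the procedure can be turned into a walk from $j$, so $|Z'|\le\phi_{r,m}(j)n$. Summing over the codes and using \eqref{eq:dominate} proves the lemma.
\end{proof}

For $W\subseteq\{0,1\}^U$, $z\in\{0,1\}^U$ and $D\subseteq U$, define the \emph{section}
\[
W[z,D]=\{y\in\{0,1\}^D:(z_{U\setminus D},y)\in W\}.
\]

\begin{lemma}\label{lem:stable}
Let $U$ be finite, let $D_1,\dots,D_M\subseteq U$, and let $\sigma\in(0,1)$. Suppose that $X\subseteq\{0,1\}^U$ has $\mu_U(X)<(1-\sigma)^M$. Then there is a nonempty $W\subseteq\{0,1\}^U\setminus X$ such that
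\[
\mu_{D_e}(W[z,D_e])\ge\sigma\qquad\text{for all $z\in W$ and $e=1,\dots,M$.}
\]
\end{lemma}

\begin{proof}
Choose distinct primes $(P_u)_{u\in U}$, and let $\mu'$ be the product measure with parameters $p_u=\lfloor pP_u\rfloor/P_u$. For large primes we have $\mu'(X)<(1-\sigma)^M$. It suffices to prove the conclusion for $\mu'$. Indeed, there are finitely many possible sets $W$, so one of them works along a sequence of choices with all $P_u\to\infty$, and the inequalities pass to the limit.

Let $J=\prod_{u\in U}P_u$ and $J_e=\prod_{u\in D_e}P_u$. Define $\psi\colon\Z/J\Z\to\{0,1\}^U$ by setting $\psi(a)_u=1$ if and only if $(a\bmod P_u)<p_uP_u$. By the Chinese remainder theorem, $\psi$ maps the uniform measure to $\mu'$. Moreover, if $a$ is fixed and $t$ is uniform in $\Z/J_e\Z$, then $\psi(a+tJ/J_e)$ agrees with $\psi(a)$ outside $D_e$ and has law $\mu'_{D_e}$ on $D_e$.

For each $e$, independently, choose a uniformly random cyclic interval $\Gamma_e$ of $\lceil(1-\sigma)J_e\rceil$ consecutive residues modulo $J_e$. Let
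\[
\Lambda=\{k\in\Z/J\Z:(k\bmod J_e)\in\Gamma_e\text{ for all }e\}.
\]
The expected size of $\Lambda$ is at least $(1-\sigma)^MJ>|\psi^{-1}(X)|$. Fix intervals for which $|\Lambda|>|\psi^{-1}(X)|$. Characters are linearly independent, so by counting dimensions there is a nonzero function
\[
f(a)=\sum_{k\in\Lambda}c_k\exp(2\pi\mathrm{i}\,ka/J)
\]
that vanishes on $\psi^{-1}(X)$. Let $W=\{\psi(a):f(a)\ne0\}$. This set is nonempty and disjoint from $X$.

Take $z=\psi(a)$ with $f(a)\ne0$, fix $e$, and put $\omega=\exp(2\pi\mathrm{i}/J_e)$. If $\Gamma_e$ starts at $k_0$, then
\[
f(a+tJ/J_e)=\omega^{k_0t}\,g(\omega^t)
\]
for a polynomial $g$ of degree at most $|\Gamma_e|-1<(1-\sigma)J_e$. This polynomial is nonzero because $g(1)=f(a)$. It therefore vanishes at fewer than $(1-\sigma)J_e$ of the $J_e$ distinct points $\omega^t$. For all other $t$ we have $\psi(a+tJ/J_e)\in W$. Hence $\mu'_{D_e}(W[z,D_e])\ge\sigma$.
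\end{proof}

The third lemma is the convex distance inequality \citep[Theorem 4.1.1]{talagrand1995}. For a nonempty $S\subseteq\{0,1\}^D$ and $y\in\{0,1\}^D$, let
\begin{equation}\label{eq:convex}
\Delta(y,S)=\min_\kappa\sum_{k\in D}\kappa\{y':y'_k\ne y_k\}^2,
\end{equation}
where $\kappa$ ranges over the probability measures on $S$.

\begin{lemma}[Talagrand]\label{lem:talagrand}
We have $\int e^{\Delta(y,S)/4}\,d\mu_D(y)\le1/\mu_D(S)$. Hence, by Jensen's inequality, $\int\Delta(y,S)\,d\mu_D(y)\le4\log(1/\mu_D(S))$.
\end{lemma}

\paragraph{Constants.}
Let $G$ be balanced with constants $d,K$, and fix $q$. Let $\eta>0$ be any number small enough that $(1-\eta)(1-d\eta)\ge q$ and $\eta<1$. Define $\gamma,\sigma,\beta>0$ by
\[
7\gamma=p(1-\phi)-\tfrac12,\qquad
(1-\sigma)^{d+1}=e^{-\gamma^2/(2K)},\qquad
\beta=\frac{4\log(1/\sigma)}{\eta}.
\]
Fix $m\ge\beta K/\gamma^3$ large enough for Lemma~\ref{lem:good} with $\lambda=K/\gamma$. From now on $r$ is large in terms of these constants and $G$. In particular $m\le\gamma r$. We also have $\phi_{r,m}(j)\le\phi+\gamma$ for all $j$, since $\limsup_r\sup_j\phi_{r,m}(j)\le\phi$.

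\paragraph{Good configurations.}
For an agent $j$, write $n=|B_r(j)|$ and
\[
A_j=\{v\in N:|B_r(v)\cap B_r(j)|\ge\gamma n\}.
\]
By balance, $\sum_v|B_r(v)\cap B_r(j)|=\sum_{u\in B_r(j)}|B_r(u)|\le Kn^2$, and so $|A_j|\le Kn/\gamma$. Call a configuration $z$ \emph{good for $j$} if
\begin{equation}\label{eq:good}
z(B_r(j))\ge(p-\gamma)n\qquad\text{and}\qquad z(Z_m(w))\le(p\phi+2\gamma)n
\end{equation}
for every walk $w$ from $j$ inside $A_j$. By Hoeffding's inequality and Lemma~\ref{lem:good}, this fails with probability at most $2e^{-\gamma^2n}$.

Now fix $u\in N$ and write $n_u=|B_r(u)|$. Let $X_u$ be the set of configurations on $B_{2r}(u)$ that fail to be good for some $j\in B_r(u)$. For large $r$, its measure is at most
\[
2n_ue^{-\gamma^2n_u/K}<e^{-\gamma^2n_u/(2K)}=(1-\sigma)^{(d+1)n_u}.
\]
Let $\mathcal D_u$ consist of the sets $B_r(v)$ and $B_r(v)\setminus B_r(v')$, for $v\in B_r(u)$ and $v'\in N_v$. There are at most $(d+1)n_u$ of them. Lemma~\ref{lem:stable} gives a nonempty set $W_u\subseteq\{0,1\}^{B_{2r}(u)}$ whose elements are good for every $j\in B_r(u)$, and such that
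\begin{equation}\label{eq:sections}
\mu_D(W_u[z,D])\ge\sigma\qquad\text{for all $z\in W_u$ and $D\in\mathcal D_u$.}
\end{equation}

\paragraph{Histories.}
A \emph{history} is a walk $v_0,\dots,v_T$ together with \emph{draws} $y^t\in\{0,1\}^{D^t}$, where
\[
D^0=B_r(v_0),\qquad D^t=B_r(v_t)\setminus B_r(v_{t-1})\quad\text{for }t\ge1.
\]
Its \emph{outcome} is the configuration on $B_r(v_T)$ that gives each signal its most recently drawn value.

Along a history we maintain a probability measure $\nu_u$ on $W_u$ for each $u\in N$. Initially it is a point mass at a fixed element of $W_u$. At time $t$ we update $\nu_u$ for each $u\in B_r(v_t)$, and leave the others unchanged. For such $u$ we have $D^t\in\mathcal D_u$. To update, sample $z\sim\nu_u$, and replace its coordinates in $D^t$ by a sample from a fixed minimizer $\kappa$ in the definition \eqref{eq:convex} of $\Delta(y^t,W_u[z,D^t])$. The new $\nu_u$ is the law of the result. It is again supported on $W_u$, and its marginals outside $D^t$ are unchanged.

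Using the updated measure, define the errors
\[
a^t_u(k)=\nu_u\{z:z_k\ne y^t_k\},\qquad u\in B_r(v_t),\ k\in D^t.
\]
Call the draw $y^t$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\sum_{u\in B_r(v_t)}\ \sum_{k\in D^t}a^t_u(k)^2\le\beta\,|B_r(v_t)|.
\end{equation}
Let $Y_j$ be the set of outcomes of histories that end at $j$ and all of whose draws are admissible.

\begin{claim}\label{clm:likely}
For every agent $i$ we have $\Pr(Y_i\mid H)\ge1-\eta$. Moreover, $\Pr(Y_j\mid I_i^r=x,H)\ge1-\eta$ for all $x\in Y_i$ and $j\in N_i$.
\end{claim}

\begin{proof}
Fix a history up to time $t-1$ and the agent $v_t$, and let $y^t\sim\mu_{D^t}$. By convexity of the square, $\sum_ka_u^t(k)^2$ is at most the average of $\Delta(y^t,W_u[z,D^t])$ over $z$ drawn from the old $\nu_u$. By \eqref{eq:sections} and Lemma~\ref{lem:talagrand}, its expectation is at most $4\log(1/\sigma)=\eta\beta$. By Markov's inequality, $y^t$ is admissible with probability at least $1-\eta$.

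The case $t=0$ gives the first statement. For the second, fix a history that witnesses $x\in Y_i$, and extend it by a step to $j$, using the true signals in $B_r(j)\setminus B_r(i)$ as the draw. Given $H$ and $I_i^r=x$, these signals have law $\mu_{B_r(j)\setminus B_r(i)}$, and the outcome of the extended history is $I_j^r$.
\end{proof}

\begin{claim}\label{clm:majority}
Every $x\in Y_j$ satisfies $x(B_r(j))\ge(\frac12+\gamma)|B_r(j)|$.
\end{claim}

\begin{proof}
Let $n=|B_r(j)|$, and fix a history that witnesses $x\in Y_j$. Reverse its walk by setting $w_s=v_{T-s}$, so that $w_0=j$. Let $Q_s$ and $F_s$ be the regions and losses of $w$, and put $F_{T+1}=Q_T$ and $Q_{T+1}=\emptyset$. For each $1\le s\le T+1$, the signals in $F_s$ were drawn for the last time at time $T-s+1$, on arrival at $w_{s-1}$.

Let $\tau\ge1$ be the first index with $|Q_\tau|<\gamma n$, and write $Q^*=Q_{\tau-1}$. Then $|Q^*|\ge\gamma n$. The balls around $w_0,\dots,w_{\tau-1}$ all contain $Q^*$, so these agents lie in $A_j$. Choose $u$ uniformly from $Q^*$, and then sample $z$ from the final measure $\nu_u$. As $j\in B_r(u)$, the configuration $z$ is always good for $j$.

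Let $F$ be the union of the large losses among $F_1,\dots,F_\tau$. The rest of $B_r(j)$ consists of $Z_m(w_0,\dots,w_{\tau-1})$, the set $Q_\tau$, and possibly a small loss $F_\tau$. So \eqref{eq:good} gives
\begin{equation}\label{eq:fictitious}
z(F)\ge(p-\gamma)n-(p\phi+2\gamma)n-\gamma n-m\ge(p(1-\phi)-5\gamma)n .
\end{equation}

Consider a large loss $F_s$ with $s\le\tau$, and let $t=T-s+1$. Every $u\in Q^*$ lies in $B_r(v_t)$, so $\nu_u$ was updated at time $t$. Its marginals on $F_s$ did not change afterwards. Hence $\nu_u\{z:z_k\ne x_k\}=a_u^t(k)$ for $k\in F_s$. Balance gives $|B_r(v_t)|\le Kn$. By the Cauchy--Schwarz inequality and \eqref{eq:admissible},
\[
\mathbb E[z(F_s)]-x(F_s)
\le\frac1{|Q^*|}\sum_{u\in Q^*}\sum_{k\in F_s}a^t_u(k)
\le\left(\frac{|F_s|\,\beta Kn}{|Q^*|}\right)^{1/2}
\le\gamma|F_s| .
\]
The last step uses $|Q^*|\ge\gamma n$ and $|F_s|>m\ge\beta K/\gamma^3$. Summing over these losses and using \eqref{eq:fictitious}, we obtain
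\[
x(B_r(j))\ge x(F)\ge(p(1-\phi)-6\gamma)n=(\tfrac12+\gamma)n.\qedhere
\]
\end{proof}

We can now finish. By Claim~\ref{clm:majority} and \eqref{eq:odds}, for large $r$ we have $\Pr(H\mid I_i^r=x)\ge1-\eta$ for all $i$ and all $x\in Y_i$. By Claim~\ref{clm:likely} and a union bound over the neighbors,
\[
\Pr\Big(H\cap\bigcap_{j\in N_i}Y_j\;\Big|\;I_i^r=x\Big)\ge(1-\eta)(1-d\eta)\ge q .
\]
So $(Y_i)_{i\in N}$ is self-sustaining, and $Y_i\subseteq\cir$. Thus $\Pr(\cir\mid H)\ge1-\eta$ for all $i$ once $r$ is large. Since $\eta$ can be taken arbitrarily small, this proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:examples}}

\begin{lemma}\label{lem:tree}
In a tree, a strictly decreasing chain of nonempty intersections of balls, contained in a ball of radius $\rho$, has at most $2\rho+1$ members.
\end{lemma}

\begin{proof}
Let $Q$ be a member, let $y,y'\in Q$ realize its diameter $\delta$, and let $c$ be the midpoint of the path between them. Every vertex $v$ satisfies
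\[
\max\{\dist(v,y),\dist(v,y')\}=\dist(v,c)+\delta/2.
\]
So all of $Q$ is within $\delta/2$ of $c$. Conversely, any ball that contains $y$ and $y'$ contains every vertex within $\delta/2$ of $c$. Hence $Q$ is determined by $y$ and $y'$. It follows that diameters strictly decrease along the chain, and they lie in $\{0,\dots,2\rho\}$.
\end{proof}

All the networks in the corollary are balanced, so it suffices to show that $\phi=0$.

For item 1, fix $\eps$ and $m$, and let $r>m/\delta$. A nonempty small loss $F_t$ can occur only when $|Q_{t-1}|<\eps|B_r(w_{t-1})|\le\eps K|B_r(j)|$. All losses from then on lie in $Q_{t-1}$. Hence $\phi\le\eps K$ for every $\eps$.

For the other items we use \eqref{eq:depth}. In $\Z^k$, the region $Q_t$ is defined by the inequalities $\xi\cdot y\le c_\xi$ for $\xi\in\{\pm1\}^k$. Each integer $c_\xi$ is nonincreasing along the walk, and falls by at most $2r$ while $Q_t$ is nonempty. So $h_r=O(r)$, whereas $|B_r|$ has order $r^k$. On a regular tree, $h_r\le2r+1$ by Lemma~\ref{lem:tree}, whereas $|B_r|\ge2^r$. In a strong product, distance is the maximum of the distances in the factors. So each ball is a product $B'\times B''$ of balls, and each $Q_t$ is a product set. A nonempty loss shrinks at least one factor, so $h_r\le|B'|+|B''|\le2|B'||B''|/(r+1)$.\qed

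\subsection{Proof of Theorem~\ref{thm:failure}}

\begin{lemma}\label{lem:step}
Let $x\in\cir$ and $j\in N_i$. Let $\mathcal E$ be an event that depends only on the signals in $B_r(j)\setminus B_r(i)$, with $\Pr(\mathcal E\mid H)>1-q$. Then some $x'\in C^q_{j,r}$ satisfies $\mathcal E$ and agrees with $x$ on $B_r(i)\cap B_r(j)$. In particular, the sets $\cir$, $i\in N$, are either all empty or all nonempty.
\end{lemma}

\begin{proof}
Given $H$ and $I_i^r=x$, the event $C^q_{j,r}$ has probability at least $q$ and $\mathcal E$ has probability greater than $1-q$. So both occur together with positive probability. The last statement follows by taking $\mathcal E$ to be the sure event, as $G$ is connected.
\end{proof}

Choose $\phi'<\phi$ with $p(1-\phi')<1/2$, and then $m$ with $\limsup_r\sup_j\phi_{r,m}(j)>\phi'$. Let $c=\inf_{k\ge1}\Pr(\mathrm{Bin}(k,p)\le pk)$. This is positive, since each term is positive and the terms tend to $1/2$. Fix $q\in(1/2,1)$ with $1-q<\min\{c,(1-p)^m\}$.

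For infinitely many $r$ there are an agent $j$ and a walk $w$ from $j$ with $|Z_m(w)|\ge\phi'|B_r(j)|$. Extending the walk, we may assume that $Q_T=\emptyset$, so that its losses partition $B_r(j)$.

Suppose that $C^q_{w_T,r}$ contains some $x^T$. For $t=T,\dots,1$, apply Lemma~\ref{lem:step} to the step from $w_t$ to $w_{t-1}$, noting that $F_t\subseteq B_r(w_{t-1})\setminus B_r(w_t)$. We obtain $x^{t-1}\in C^q_{w_{t-1},r}$ that agrees with $x^t$ on their common domain, with $x^{t-1}(F_t)=0$ if $F_t$ is small and $x^{t-1}(F_t)\le p|F_t|$ if it is large. The set $F_t$ is visible to all of $w_{t-1},\dots,w_0$, so its values are never changed afterwards. Therefore
\[
x^0(B_r(j))\le p(1-\phi')|B_r(j)|<|B_r(j)|/2 .
\]
By \eqref{eq:odds}, agent $j$ assigns probability less than $1/2<q$ to $H$ after observing $x^0$. This contradicts $x^0\in C^q_{j,r}$. So $C^q_{w_T,r}$ is empty, and by Lemma~\ref{lem:step} so is every $\cir$.\qed

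\subsection{Proof of Theorem~\ref{thm:qi}}

\paragraph{The network.}
For each integer $P\ge2$ choose a site $c_P\in\Z^2$, so that the squares $c_P+[-P^2,P^2]^2$ are disjoint. A site $c_P+(x,y)$ in the $P$th square is \emph{closed} if $x\equiv y\pmod P$. No other site is closed.

At each site place one \emph{row} agent, $a$ \emph{column} agents and $b$ \emph{grid} agents, and let $\pi$ send each agent to his site. Link row agents at horizontally adjacent sites, column agents at vertically adjacent sites, and grid agents at all adjacent sites. Also link any two agents at the same site, except for a row agent and a column agent at a closed site.

Routing through grid agents shows that $\dist(i,j)$ exceeds $\|\pi(i)-\pi(j)\|_1$ by at most $2$, and it is clearly not smaller. Hence $|B_r(j)|=(a+b+1)(2r^2+O(r))$ uniformly in $j$, and neighborhood sizes are similar.

The excess distance between a grid agent and an agent of another type is exactly $1$. Now consider a row agent at $(x,y)$ and a column agent at $(x',y')$. A path with excess $1$ must follow the row to $(x',y)$ and switch there directly to the column. So their distance is
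\begin{equation}\label{eq:crossbar}
|x-x'|+|y-y'|+1+\mathbf 1\{(x',y)\text{ is closed}\}.
\end{equation}

\paragraph{Upper bound.}
The grid agents in any $r$-ball are those at the sites of an $\ell^1$-ball of radius $r$ or $r-1$. As in the proof of Corollary~\ref{cor:examples}, only $O(r)$ losses of a walk can contain grid agents. So $Z_m(w)$ contains $O(mr)$ grid agents, and $\phi\le(a+1)/(a+b+1)$.

\paragraph{Lower bound.}
Fix an integer $\lambda\ge2$, take $P\ge2\lambda$ and $r=\lambda P$, and move the origin to $c_P$. We visit agents at sites of the strip $|x-y|\le P$, starting from a grid agent $j$ at the origin. First visit a grid agent at each site of the strip with $x+y\in\{0,1\}$. These sites form a path. Then, in round $t=1,\dots,2r$, visit a grid agent at each site of the strip with $x+y=-t$, and after that the row agent at each of these sites. Each new agent is a neighbor of an earlier one, so this defines a walk $w$.

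Call a column agent at $(x',y')$ \emph{inner} if $|x'+y'|$ and $|x'-y'|$ are at most $r-P-2$. Recall that
\[
|x-x'|+|y-y'|=\max\{|(x'+y')-(x+y)|,\ |(x'-y')-(x-y)|\}.
\]
For an inner agent and a visited site $(x,y)$, this can exceed $r-2$ only through the term $(x'+y')-(x+y)$. So the inner agent is visible to everyone visited before round $t^*=r-1-(x'+y')$, and $1\le t^*\le2r$. In round $t^*$ he is visible to the grid agents. By \eqref{eq:crossbar}, he is invisible to the row agent at $(x,y)$ exactly when $y\equiv x'\pmod P$; here $|x'|,|y|\le2r\le P^2$, so $(x',y)$ is in the $P$th square. The sites of a round occupy at least $P$ consecutive rows, so such a row agent exists.

Thus every inner agent is lost, in his round $t^*$. For the inner agents lost at any one step, the value of $x'+y'$ and the residue of $x'$ modulo $P$ are fixed. So there are at most $a(2\lambda+1)$ of them. With $n=|B_r(j)|$, there are at most $n/m$ large losses, and hence
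\[
|Z_m(w)|\ge a\big(2(r-P)^2-O(r)\big)-a(2\lambda+1)\,n/m .
\]
Divide by $n$, and let $P$, then $m$, then $\lambda$ tend to infinity. This gives $\phi\ge a/(a+b+1)$.\qed

\subsection{Proof of Theorem~\ref{thm:unbalanced}}

\paragraph{The network.}
For each $k\ge1$ let $m=64^k$, $\ell=m^2$ and $M=2^\ell$. We build a finite graph $G_k$ whose vertices have heights. Every edge joins consecutive heights, except for the edges $v_Av'_A$ below. All binary trees are complete, and all paths are monotone in height.

\begin{itemize}
\item A set $U$ of $M$ vertices at height $0$ forms the leaves of a binary tree whose root $o$ is at height $\ell$.
\item Two paths rise from $o$, one to a vertex $j$ at height $3M$ and one to a vertex $o'$ at height $2M$. A binary tree grows upward from $o'$, with leaves $v'_A$ at height $3M$, one for each $A\subseteq U$. These two paths and this tree form the \emph{trunk}.
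\item Each $v'_A$ has a further neighbor $v_A$ at height $3M$. A binary tree of depth $\ell$ grows downward from $v_A$, with leaves labeled by the elements of $U$. A binary tree of depth $M$ grows upward from each $u\in U$, with leaves labeled by the subsets of $U$. If $u\in A$, a path joins leaf $u$ of the tree of $v_A$ to leaf $A$ of the tree of $u$.
\end{itemize}

Take a ray, and link its $k$th vertex to the vertex $o'$ of $G_k$, for each $k$. The result is the \emph{base}, and its degrees are at most $4$. To obtain $G$, make each base vertex $b$ the root of a new complete $8$-ary tree $T_b$. Its depth $k(b)$ is $2k$ if $b$ is in the set $U$ of $G_k$, and is $k$ if $b$ is any other vertex of $G_k$ or the $k$th vertex of the ray. Each depth occurs finitely many times.

\paragraph{Network common learning fails.}
Fix $p$, let $q=2/3$, let $k$ be large, and put $r=3M+2k$. The \emph{cell} of $u\in U$ is the set of the $m$ leaves of $T_u$. A base vertex sees the whole cell if he is within distance $3M$ of $u$, and none of it otherwise. Considering heights, we find that every trunk vertex sees all the cells, and that $v_A$ sees exactly the cells of $A$.

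The base vertices in $B_r(j)$ lie on the path from $j$ to $o$ or within distance $\ell+2k$ of $o$. There are $O(4^kM)$ of them. Those outside $U$ carry trees of size $O(8^k)$, so for large $k$
\[
|B_r(j)|\le\tfrac87\,mM+O(32^kM)<\tfrac32\,mM .
\]

Suppose that the sets $\cir$ are nonempty. Among all trunk vertices $v$ and all $x\in C^q_{v,r}$, choose a pair that maximizes the number of cells whose signals are all low. Let $A\subseteq U$ index these cells. By Lemma~\ref{lem:step}, we can move $v$ anywhere along the trunk without changing the signals in any cell.

If $|A|<3M/4$, move to $v'_A$, then to $v_A$, and then back to $v'_A$. The cells of $A$ are preserved. In the last step at least $M/4$ cells are new, and the probability that one of them is all low is at least $1-(1-(1-p)^m)^{M/4}$. Since $M=2^{m^2}$, this exceeds $1/3$ for large $k$. Lemma~\ref{lem:step} then contradicts the maximality of $A$.

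So $|A|\ge3M/4$. Moving to $j$, we obtain an observation in $C^q_{j,r}$ in which most signals are low, contradicting \eqref{eq:odds}. Hence all the sets $\cir$ are empty, for infinitely many $r$.

\paragraph{The fragility is zero.}
Now let $j$ be any agent, let $n=|B_r(j)|$, and let $T_{b_0}$ be the tree that contains $j$. Fix an integer $\kappa\ge1$. Below, $c_\kappa$ denotes constants that depend only on $\kappa$.

Take a geodesic of length $r-\kappa$ that starts at $j$, heads to $b_0$, and continues inside the base. All but $c_\kappa$ of its vertices have a child off the geodesic that is the root of a complete $8$-ary subtree of depth $\kappa-1$. These subtrees are disjoint and lie in $B_r(j)$. So $n\ge8^{\kappa-1}(r-c_\kappa)$. As $\kappa$ is arbitrary, $r/n\to0$ uniformly in $j$.

For a base vertex $b\ne b_0$ in $B_r(j)$, let $\rho_b=\min\{k(b),r-\dist(j,b)\}$. Then $n\ge\sum_b8^{\rho_b}$. Every ball of $G$ that meets $T_b$ meets it in a ball of $T_b$. By Lemma~\ref{lem:tree}, at most $2\rho_b+1$ losses of a walk from $j$ meet $T_b$, and at most $2r+1$ meet $T_{b_0}$. Thus
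\[
h_r(j)\le2r+1+\sum_b(2\rho_b+1).
\]
Call $b$ \emph{deep} if $\rho_b\ge\kappa$. There are at most $8^{-\kappa}n$ deep vertices, and they contribute at most $(2\kappa+1)8^{-\kappa}n$ to the sum. From any other $b$, take $\kappa$ steps toward $b_0$, stopping if $b_0$ is reached. We arrive at $b_0$, at a deep vertex, or at one of the finitely many vertices $b'$ with $k(b')<\kappa$. Balls of radius $\kappa$ in the base have at most $2\cdot3^\kappa$ vertices. So at most $2\cdot3^\kappa(8^{-\kappa}n+c_\kappa)$ vertices are not deep, and each contributes at most $2\kappa+1$. Therefore
\[
\limsup_{r\to\infty}\sup_j\frac{h_r(j)}{|B_r(j)|}\le3(2\kappa+1)(3/8)^\kappa .
\]
Letting $\kappa\to\infty$ and applying \eqref{eq:depth} gives $\phi=0$.\qed

\end{document}
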